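\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{enumerate}
\usepackage[hypertexnames=false,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\INT}{\textup{int}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the entropy--viscosity duality]{A short proof of the
nonlinear duality between entropy and viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

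\begin{abstract}
Let $S_t$ be the entropy solution semigroup of
$\partial_t u+\diver F(u)=\diver(A(u)Du)$. Alibaud, Endal and Jakobsen showed
that the smallest semigroup $G_t$ for which
\[
\int |S_tu_0-S_tv_0|\,\varphi_0\dd x\le\int|u_0-v_0|\,G_t\varphi_0\dd x
\qquad(\varphi_0\ge0)
\]
is given by the viscosity solutions of
\[
\partial_t\varphi=\sup\nolimits_\xi\{F'(\xi)\cdot D\varphi+\tr(A(\xi)D^2\varphi)\}.
\]
We give a short proof of this theorem, and of its version for lower
semicontinuous weights, under the original assumptions. The main step is to
linearize $S_t$ at constant states. This shows that every admissible weight
dominates a family of Gaussian semigroups, which gives the viscosity inequality
without any regularization of the weight. The only properties of entropy
solutions that we use are the weak formulation and the comparison principle.
The proof also removes the continuity assumptions on the semigroups competing
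with $G_t$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Entropy solutions \cite{Kru70,Car99,ChPe03} and viscosity solutions
\cite{CrLi83,CrIsLi92} are the usual weak solutions of degenerate parabolic
equations in divergence and nondivergence form respectively. Alibaud, Endal and
Jakobsen \cite{AEJ} found that the two notions are dual in every dimension: the
best weight in an $L^1$ contraction estimate for entropy solutions is a
viscosity solution. Such weights had been introduced for isotropic diffusions in
\cite{EnJa14}, and the first order case is related to the domain of dependence
estimates of \cite{Pog18}. The purpose of this paper is to give a simpler proof
of the duality theorem.

\medskip

The two equations, both posed for $x\in\R^d$ and $t>0$, are
\begin{equation}\label{E}
\partial_t u+\diver F(u)=\diver(A(u)Du)
\end{equation}
and the Hamilton--Jacobi--Bellman equation
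\begin{equation}\label{HJB}
\partial_t\varphi=\esssup_{m\le\xi\le M}L_\xi\varphi,
\qquad L_\xi\varphi:=F'(\xi)\cdot D\varphi+\tr\big(A(\xi)D^2\varphi\big).
\end{equation}
Throughout, $m<M$ are fixed and we make the assumption of \cite{AEJ},
\begin{equation}\label{H}\tag{H}
F\in W^{1,\infty}_{\rm loc}(\R,\R^d),\qquad
A=\sigma\sigma^{\rm T}\ \text{ with }\ \sigma\in L^\infty_{\rm loc}(\R,\R^{d\times K}).
\end{equation}
Denote by $S_t$ and $G_t$ the solution semigroups of \eqref{E} and \eqref{HJB},
and let $X=C_b\cap L^\infty_\INT(\R^d)$ be the space of bounded continuous
functions $f$ such that
\[
\|f\|_X:=\int\sup_{x+[-1,1]^d}|f|\dd x<\infty .
\]
The main theorem of \cite{AEJ} is the following (see Theorem \ref{thm:duality}).
\begin{quote}
{\it $G_t$ is the smallest strongly continuous semigroup of continuous operators
on $X$ such that
\begin{equation}\label{star}\tag{$\star$}
\int|S_tu_0-S_tv_0|\,f\dd x\le\int|u_0-v_0|\,G_tf\dd x
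\end{equation}
whenever $t\ge0$, $0\le f\in X$, and $u_0,v_0\in L^\infty(\R^d,[m,M])$.}
\end{quote}
It is deduced there from a characterization of lower semicontinuous weights as
supersolutions of \eqref{HJB}, which we also prove in full (Theorem
\ref{thm:char}).

\medskip

Our proof passes through the Gaussian semigroups $P^\xi_t=\e^{tL_\xi}$. They lie
below $G_t$ by comparison, and they are the adjoints of the linearizations of
$S_t$ at the constants $\xi$. Here is how it compares with the proof in
\cite{AEJ}, the only earlier one that we know of.

\smallskip

\noindent{\it Minimality.} This is the main simplification. Like \cite{AEJ}, we
use initial data taking two values close to a Lebesgue point $\xi$ of $(F',A)$.
In \cite{AEJ} the time tends to zero before the amplitude. This requires a smooth
weight and the property $u-v\in C([0,\infty);L^1)$, which is derived from the
weighted estimate by relaxed limits. A general weight must then be regularized,
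and the relaxed limit of its regularizations must be identified with a second
envelope. We let the amplitude tend to zero at a fixed time instead. The result
is an inequality between the weight and $P^\xi_t$ that involves no derivative of
the weight, so none of these steps is needed.

\smallskip

\noindent{\it The inequality \eqref{star}.} We keep the idea of testing with a
mollified viscosity solution \cite{EnJa14,AEJ}. The weak formulation takes the
place of the Kato inequality, by the ordering argument of Crandall and Tartar
\cite{CrTa80}. That mollification preserves supersolutions goes back to
\cite{Kry97,BaJa02} and is quoted in \cite{AEJ}. Here the case we need is read
off from $P^\xi_t\le G_t$.

\smallskip

\noindent{\it Well-posedness in $X$.} As in \cite{AEJ}, we build a barrier by
convolving a kernel with the local supremum of the data. Our kernel is the smooth
exponential familiar from uniqueness proofs such as \cite{ChDi01}. The barrier is
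then classical and can be added to any supersolution. This replaces the
nonsmooth self-similar profile, the convolution lemma, and the use of Ishii's
lemma for the difference of two solutions.

\medskip

The description of a Bellman semigroup as the least semigroup above a family of
linear ones is due to Nisio \cite{Nis76}; see also \cite{DeKuNe20,NeRo}. Our
passage from a semigroup inequality to a viscosity inequality is the usual one
from dynamic programming \cite{FlSo93}, and testing with a solution of the
adjoint linear equation is Holmgren's method. The only PDE theory that we take
for granted is the basic theory behind the definitions of $S_t$ and $G_t$
(Theorems \ref{thm:visc} and \ref{thm:ent}), on which \cite{AEJ} relies as well.

\medskip

Section \ref{sec:prelim} collects this background. The precise statements are in
Section \ref{sec:main} and their proofs in Section \ref{sec:proofs}.

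\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\R^+=[0,\infty)$, $Q=[-1,1]^d$, $\varphi(t)=\varphi(\cdot,t)$, and
\[
\N f(x):=\sup_{x+Q}|f|,\qquad\text{so that}\qquad\|f\|_X=\|\N f\|_{L^1}.
\]
Integrals in $x$ are over $\R^d$ unless otherwise indicated. The space
$C_b^\infty$ consists of the smooth functions that are bounded together with each
of their derivatives. The upper and lower semicontinuous envelopes of $\varphi$
are $\varphi^*$ and $\varphi_*$, and $BUSC$ and $BLSC$ are the classes of bounded
upper and lower semicontinuous functions. Every $0\le g\in BLSC(\R^d)$ is the
pointwise limit of a nondecreasing sequence $0\le f_n\in C_c^\infty(\R^d)$. The
notation $f_n\uparrow g$ always refers to such a sequence.

Let $\E$ be the set of Lebesgue points of $(F',A)$ in $(m,M)$. It has full
measure, and at its points $(F',A)$ is a limit of averages. Hence the essential
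supremum in \eqref{HJB} equals the supremum over $\xi\in\E$.

If $\varphi(t)\in BLSC(\R^d)$ for each $t$, we set as in \cite{AEJ}
\[
\varphi_\#(x,t):=\liminf_{r\to0^+,\ y\to x}\frac1{|B_r(y)|}\int_{B_r(y)}\varphi(z,t)\dd z .
\]
By lower semicontinuity and Lebesgue's differentiation theorem, for every
$t\ge0$,
\begin{equation}\label{sharp}
\varphi(t)\le\varphi_\#(t)\ \text{ everywhere}\qquad\text{and}\qquad
\varphi(t)=\varphi_\#(t)\ \text{ a.e.}
\end{equation}
Equality holds everywhere if $\varphi(t)$ is continuous.

\subsection{Viscosity solutions of \texorpdfstring{\eqref{HJB}}{(2)}}\label{sec:visc}

A locally bounded $\varphi:\R^d\times\R^+\to\R$ is a {\it supersolution} of
\eqref{HJB} if, for every smooth $\phi$, we have
$\partial_t\phi\ge\sup_{\xi\in\E}L_\xi\phi$ at each local minimum point of
$\varphi_*-\phi$ in $\R^d\times(0,\infty)$. It is a {\it subsolution} if the
opposite inequality holds at local maximum points of $\varphi^*-\phi$, and a
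{\it solution} if it is both. A solution has initial data $\varphi_0$ if
$\varphi_*(0)\ge(\varphi_0)_*$ and $\varphi^*(0)\le(\varphi_0)^*$. The following
facts are classical \cite{CrIsLi92,FlSo93}.

\begin{theorem}[Comparison, existence, stability]\label{thm:visc}
Assume \eqref{H}.
\begin{enumerate}[\rm(a)]
\item Let $\varphi$ be a subsolution and $\psi$ a supersolution of \eqref{HJB},
both bounded on bounded time intervals. If $\varphi^*(0)\le\psi_*(0)$, then
$\varphi^*\le\psi_*$.
\item Each $f\in C_b(\R^d)$ is the initial data of a unique bounded continuous
solution $(x,t)\mapsto G_tf(x)$. In particular $G_t$ is a semigroup on
$C_b(\R^d)$.
\item The limit of a nondecreasing and uniformly bounded sequence of continuous
solutions is a solution.
\end{enumerate}
\end{theorem}

Part (c) serves only to identify the {\it minimal solution} with initial data
$0\le\varphi_0\in BLSC(\R^d)$. Take $f_n\uparrow\varphi_0$ and put
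$\underline\varphi(t):=\sup_nG_tf_n$. This is a nonnegative $BLSC$ solution with
$\underline\varphi(0)=\varphi_0$. If $\varphi_0\le g\in C_b$, then
$\underline\varphi(t)\le G_tg$, and therefore
$(\underline\varphi)^*(0)\le(\varphi_0)^*$. Finally, (a) applied to each $G_tf_n$
shows that $\underline\varphi\le\psi_*$ for every bounded supersolution $\psi$
with $\psi_*(0)\ge\varphi_0$.

\subsection{Entropy solutions of \texorpdfstring{\eqref{E}}{(1)}}

Entropy solutions are those of Chen and Perthame \cite{ChPe03}, with locally
finite dissipation as in \cite{AEJ,Pan}. We use them only through the next
statement, in which $\mathcal A(u):=\int_0^uA(\eta)\dd\eta$.

\begin{theorem}[Well-posedness]\label{thm:ent}
Assume \eqref{H}. For each $u_0\in L^\infty(\R^d)$, \eqref{E} has a unique
entropy solution $u(t)=S_tu_0$ in
$L^\infty(\R^d\times\R^+)\cap C(\R^+;L^1_{\rm loc}(\R^d))$ with $u(0)=u_0$.
Moreover:
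\begin{enumerate}[\rm(a)]
\item $\partial_tu+\diver F(u)=\sum_{i,j}\partial^2_{x_ix_j}\mathcal A_{ij}(u)$
in the sense of distributions.
\item Constants are stationary solutions, and $v_0\le u_0$ implies
$S_tv_0\le S_tu_0$.
\end{enumerate}
\end{theorem}

See \cite{ChPe03,BeKa04} for integrable data and \cite[Theorem 1.1]{Fri} for
bounded data; the latter proof is recalled under \eqref{H} in
\cite[Appendix B]{AEJ}. For the order preservation, see also
\cite[Theorem 1.2]{Pan}.

We will use (a) in the following form. Let $u,v$ be entropy solutions and
$t\ge0$. Let $\phi$ be smooth on $\R^d\times[0,t]$, with $\phi$,
$\partial_t\phi$, $D\phi$ and $D^2\phi$ bounded in $L^1(\R^d)$ uniformly in time.
Then
\begin{multline}\label{weak}
\int(u-v)(t)\,\phi(0)\dd x-\int(u_0-v_0)\,\phi(t)\dd x\\
=\int_0^t\!\int\!\int_{v(x,\tau)}^{u(x,\tau)}
(L_\eta\phi-\partial_t\phi)(x,t-\tau)\dd\eta\dd x\dd\tau .
\end{multline}
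Indeed, subtract the equations for $u$ and $v$, and write
$F(u)-F(v)=\int_v^uF'$ and $\mathcal A(u)-\mathcal A(v)=\int_v^uA$. Test on
$0\le\tau\le t$ with $\phi(x,t-\tau)\zeta(x/R)$, where $\zeta\in C_c^\infty$
equals $1$ near $0$; this is allowed by the time continuity in $L^1_{\rm loc}$.
Since $u$ and $v$ are bounded, we can let $R\to\infty$ by dominated convergence.

\subsection{Gaussian semigroups}

For $\xi\in\E$, $t\ge0$, and bounded Borel $f$, let
\[
P^\xi_tf(x):=(2\pi)^{-d/2}\int f\big(x+tF'(\xi)+\sqrt{2t}\,A(\xi)^{1/2}z\big)\,
\e^{-|z|^2/2}\dd z .
\]
This is the convolution of $f$ with a (possibly degenerate) Gaussian probability
measure. So $P^\xi_t$ preserves order and constants, commutes with translations
and derivatives, and does not increase $L^1$ norms. If $f\in C^\infty_b(\R^d)$,
then $\phi(t)=P^\xi_tf$ belongs to $C_b^\infty(\R^d\times\R^+)$ and solves
$\partial_t\phi=L_\xi\phi$. In particular $\phi$ is a subsolution of \eqref{HJB},
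and
\begin{equation}\label{taylor}
P^\xi_hf=f+hL_\xi f+O(h^2)\quad\text{uniformly as }h\to0^+ .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Weighted \texorpdfstring{$L^1$}{L1} contraction}

\begin{definition}[Admissible weights]
A function $\varphi:\R^d\times\R^+\to\R^+$ with $\varphi(t)\in BLSC(\R^d)$ for
each $t$ is admissible if
\begin{equation}\label{W}
\int|S_tu_0-S_tv_0|\,\varphi(s)\dd x\le\int|u_0-v_0|\,\varphi(t+s)\dd x
\end{equation}
for all $t,s\ge0$ and $u_0,v_0\in L^\infty(\R^d,[m,M])$. The integrals may be
infinite.
\end{definition}

\begin{theorem}[Weighted contraction]\label{thm:weighted}
Assume \eqref{H}. Every supersolution $0\le\psi\in BLSC(\R^d\times\R^+)$ of
\eqref{HJB} is admissible. In particular, if $\underline\varphi$ is the minimal
solution with initial data $0\le\varphi_0\in BLSC(\R^d)$, then
\[
\int|S_tu_0-S_tv_0|\,\varphi_0\dd x\le\int|u_0-v_0|\,\underline\varphi(t)\dd x
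\]
for all $t\ge0$ and $u_0,v_0\in L^\infty(\R^d,[m,M])$.
\end{theorem}

The proof is in Section \ref{sec:pf-weighted}.

\subsection{The optimal weight}

\begin{theorem}[Characterization of weights]\label{thm:char}
Assume \eqref{H}. A function $0\le\varphi\in BLSC(\R^d\times\R^+)$ is admissible
if and only if $\varphi_\#$ is a supersolution of \eqref{HJB}.
\end{theorem}

\begin{corollary}[Optimality]\label{cor:opt}
Assume \eqref{H} and $0\le\varphi_0\in BLSC(\R^d)$. Let $\mathscr W$ be the set
of admissible $\varphi\in BLSC(\R^d\times\R^+)$ with $\varphi(0)\ge\varphi_0$.
Then $\underline\varphi\in\mathscr W$ and
$(\underline\varphi)_\#=\inf_{\varphi\in\mathscr W}\varphi_\#$ everywhere.
\end{corollary}

Both results are proved in Section \ref{sec:pf-dual}.

\subsection{Semigroup formulation and duality}

A semigroup on $X$ is a family of maps $H_t:X\to X$, $t\ge0$, with
$H_0=\mathrm{id}$ and $H_{t+s}=H_tH_s$. It is strongly continuous if
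$t\mapsto H_tf$ is continuous in $X$ for each $f\in X$.

\begin{theorem}[Duality]\label{thm:duality}
Assume \eqref{H}.
\begin{enumerate}[\rm(a)]
\item $G_t$ is a strongly continuous semigroup of Lipschitz operators on $X$.
\item Inequality \eqref{star} holds for all $t\ge0$, $0\le f\in X$, and
$u_0,v_0\in L^\infty(\R^d,[m,M])$.
\item If a semigroup $H_t$ on $X$ satisfies {\rm(b)} in place of $G_t$, then
$G_tf\le H_tf$ for all $t\ge0$ and $0\le f\in X$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{sec:pf-X}, \ref{sec:pf-weighted} and
\ref{sec:pf-dual} respectively.

\begin{remark}
Theorems \ref{thm:weighted} and \ref{thm:char} and Corollary \ref{cor:opt}
correspond to Theorems 19 and 23 and Corollary 25 of \cite{AEJ}. Theorem
\ref{thm:duality} contains the duality result \cite[Corollary 37]{AEJ}. It is
slightly stronger, since in (c) we do not assume that $H_tf$ is continuous in $t$
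or in $f$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Well-posedness in \texorpdfstring{$X$}{X}: Proof of Theorem \ref{thm:duality}(a)}
\label{sec:pf-X}

We begin with a new proof of the estimate \cite[Theorem 35]{AEJ}.

\begin{lemma}\label{lem:barrier}
Let $\varphi\in BUSC$ be a subsolution and $\psi\in BLSC$ a supersolution of
\eqref{HJB}, and put $w:=(\varphi-\psi)^+$. Then
\[
\int\sup_{0\le t\le T}\N w(t)\dd x\le C\e^{\lambda T}\int\N w(0)\dd x
\qquad\forall T\ge0,
\]
where $C$ and $\lambda$ depend only on $d$ and on the bounds of $F'$ and $A$ on
$[m,M]$.
\end{lemma}

\begin{proof}
Both integrands are bounded and upper semicontinuous. Let
\[
\chi(x):=\e^{\sqrt{1+d}-\sqrt{1+|x|^2}} .
\]
Then $\chi\in X$, $\chi\ge1$ on $Q$, and each derivative of $\chi$ is bounded by
a multiple of $\chi$. Choose $\lambda\ge0$ such that $L_\xi\chi\le\lambda\chi$
for all $\xi\in\E$, and set
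\[
\Phi(t):=\e^{\lambda t}\,\chi*k,\qquad k:=\N w(0).
\]
This function is smooth and $L_\xi\Phi\le\partial_t\Phi$ for all $\xi\in\E$. Also
$\Phi(0)\ge w(0)$, because $k(x-y)\ge w(x,0)$ for $y\in Q$.

The sum $\psi+\Phi$ is a supersolution. Indeed, at a local minimum point of
$\psi-(\phi-\Phi)$ we have $\partial_t(\phi-\Phi)\ge L_\xi(\phi-\Phi)$, and hence
$\partial_t\phi\ge L_\xi\phi$, for all $\xi\in\E$. By comparison
$\varphi\le\psi+\Phi$, so that $w\le\Phi$. Thus
$\N w(t)\le\e^{\lambda T}(\N\chi)*k$ for $t\le T$, and integration gives the
claim with $C=\|\chi\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}{\rm(a)}]
Let $f,g\in X$. The lemma, applied to $G_tf$ and $G_tg$ in both orders, gives
\[
\int\sup_{0\le t\le T}\N(G_tf-G_tg)\dd x\le2C\e^{\lambda T}\|f-g\|_X .
\]
Since $G_t0=0$, it follows that $G_t$ is a Lipschitz map from $X$ to $X$ and that
\begin{equation}\label{dom}
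\kappa_T:=\sup_{0\le t\le T}\N G_tf\in L^1(\R^d).
\end{equation}
As $t\to t_0$, $\N(G_tf-G_{t_0}f)\to0$ pointwise, because $G_tf(x)$ is locally
uniformly continuous in $(x,t)$. The convergence is dominated by
$2\kappa_{t_0+1}$, so $G_tf\to G_{t_0}f$ in $X$.
\end{proof}

\subsection{Contraction: Proofs of Theorems \ref{thm:weighted} and \ref{thm:duality}(b)}
\label{sec:pf-weighted}

Theorem \ref{thm:duality}(b) follows from Theorem \ref{thm:weighted} with
$\psi(t)=G_tf$, so we prove the latter.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
{\bf 1)} {\it Reductions.} By Theorem \ref{thm:ent}(b), replacing $(u_0,v_0)$ by
$(\max\{u_0,v_0\},\min\{u_0,v_0\})$ can only increase $|S_tu_0-S_tv_0|$, and it
does not change $|u_0-v_0|$. We may therefore assume that the solutions satisfy
$m\le v\le u\le M$. It is then enough to show that
\begin{equation}\label{goal}
\int(u-v)(t)\,f\dd x\le\int(u_0-v_0)\,G_tf\dd x
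\qquad\text{for }0\le f\in C_c^\infty(\R^d).
\end{equation}
Indeed, if $f_n\uparrow\psi(s)$, then $G_tf_n\le\psi(t+s)$ by comparison, and
\eqref{W} for $\psi$ follows from \eqref{goal} by monotone convergence.

\medskip

\noindent{\bf 2)} {\it Mollification.} Fix $f$ as in \eqref{goal} and let
$\varphi(t):=G_tf\ge0$. If $g_n\uparrow\varphi(t)$, the subsolutions
$(x,h)\mapsto P^\xi_hg_n(x)$ lie below $\varphi(x,t+h)$ by comparison. Hence
\begin{equation}\label{above}
P^\xi_h[\varphi(t)]\le\varphi(t+h)\qquad\forall t,h\ge0,\ \forall\xi\in\E .
\end{equation}
Take a smooth probability density $\rho$ with compact support in $Q\times(0,1)$,
and define for $0<\nu\le1$
\[
\varphi_\nu(x,t):=\iint\varphi(x+\nu y,t+\nu\tau)\,\rho(y,\tau)\dd y\dd\tau .
\]
Then $\varphi_\nu\in C_b^\infty(\R^d\times\R^+)$. It satisfies \eqref{above},
since this inequality is linear in $\varphi$ and invariant under the translations
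involved. Differentiating at $h=0$ with \eqref{taylor}, we get
$L_\xi\varphi_\nu\le\partial_t\varphi_\nu$ for all $\xi\in\E$.

\medskip

\noindent{\bf 3)} {\it Conclusion.} On $\R^d\times[0,t]$, $\varphi_\nu$ is
bounded by the integrable function $\kappa_{t+1}$ of \eqref{dom}, and each of its
derivatives is bounded by a multiple of $\kappa_{t+1}$. So we can take
$\phi=\varphi_\nu$ in \eqref{weak}. The right-hand side is nonpositive by Step 2,
whence
\[
\int(u-v)(t)\,\varphi_\nu(0)\dd x\le\int(u_0-v_0)\,\varphi_\nu(t)\dd x .
\]
Dominated convergence as $\nu\to0^+$ gives \eqref{goal}.
\end{proof}

\subsection{Minimality: Proofs of Theorem \ref{thm:char}, Corollary \ref{cor:opt} and Theorem \ref{thm:duality}(c)}
\label{sec:pf-dual}

We first linearize $S_t$ at a constant state.

\begin{lemma}\label{lem:lin}
For every $\xi\in\E$, $t\ge0$, ball $B\subset\R^d$, and $f\in C_c^\infty(\R^d)$,
\[
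\lim_{\veps\to0^+}\int\frac{S_t(\xi+\veps\mathbf 1_B)-\xi}{\veps}\,f\dd x
=\int_BP^\xi_tf\dd x .
\]
\end{lemma}

\begin{proof}
Use \eqref{weak} with $u_0=\xi+\veps\mathbf 1_B$, $v\equiv\xi$, and
$\phi(\tau)=P^\xi_\tau f$. We have $\partial_t\phi=L_\xi\phi$,
$\|D^j\phi(\tau)\|_{L^1}\le\|D^jf\|_{L^1}$ for all $j\ge0$, and
$\xi\le u\le\xi+\veps$ by Theorem \ref{thm:ent}(b). Therefore
\begin{multline*}
\Big|\int(u(t)-\xi)f\dd x-\veps\int_BP^\xi_tf\dd x\Big|\\
\le t\big(\|Df\|_{L^1}+\|D^2f\|_{L^1}\big)
\int_\xi^{\xi+\veps}\big(|F'(\eta)-F'(\xi)|+|A(\eta)-A(\xi)|\big)\dd\eta .
\end{multline*}
The last integral is $o(\veps)$ because $\xi$ is a Lebesgue point.
\end{proof}

The next lemma requires no regularity in time. The truncation is there because
an admissible weight need not be bounded uniformly in $t$.

\begin{lemma}\label{lem:super}
Let $\varphi$ be admissible and let $c\ge0$ be a constant. Then
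$\psi:=(\min\{\varphi_\#,c\})_*$ is a supersolution of \eqref{HJB}, and
$\psi(0)\ge\min\{\varphi(0),c\}$.
\end{lemma}

\begin{proof}
Fix $\xi\in\E$.

\medskip

\noindent{\bf 1)} {\it The weight dominates $P^\xi_h$.} We claim that for
$s,h\ge0$ and $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{key}
f\le\min\{\varphi(s),c\}\ \text{ a.e.}\quad\Longrightarrow\quad
P^\xi_hf\le\min\{\varphi_\#(s+h),c\}\ \text{ everywhere.}
\end{equation}
Clearly $P^\xi_hf\le c$. Let $B$ be a ball and $0<\veps\le M-\xi$. The function
$w:=S_h(\xi+\veps\mathbf 1_B)-S_h\xi$ is nonnegative, so \eqref{W} gives
\[
\int wf\dd x\le\int w\,\varphi(s)\dd x\le\veps\int_B\varphi(s+h)\dd x .
\]
By Lemma \ref{lem:lin}, $\int_BP^\xi_hf\dd x\le\int_B\varphi(s+h)\dd x$. Since
$B$ is arbitrary and $P^\xi_hf$ is continuous, the claim follows from the
definition of $\varphi_\#$.

\medskip

\noindent{\bf 2)} {\it The initial data.} Let $f_n\uparrow\min\{\varphi(0),c\}$.
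By \eqref{key} with $s=0$, the continuous function $(x,h)\mapsto P^\xi_hf_n(x)$
lies below $\min\{\varphi_\#,c\}$, hence below $\psi$. Take $h=0$ and let
$n\to\infty$.

\medskip

\noindent{\bf 3)} {\it The equation.} Let $\phi$ be smooth and let $\psi-\phi$
have a local minimum at $(x_0,t_0)$, $t_0>0$. We may assume that this minimum is
zero. Since $\psi\ge0$, after multiplying $\phi$ by a cutoff with values in
$[0,1]$ and equal to $1$ near $(x_0,t_0)$, we may also assume that
$\phi\in C_c^\infty$ and $\phi\le\psi$ everywhere.

Fix $0<h<t_0$. For $t>h$, \eqref{sharp} allows us to apply \eqref{key} with
$s=t-h$ and $f=\phi(t-h)$:
\[
P^\xi_h[\phi(t-h)](x)\le\min\{\varphi_\#(x,t),c\}\qquad\forall x\in\R^d,\ \forall t>h .
\]
The left-hand side is continuous in $(x,t)$, so it is at most $\psi(x,t)$. At
$(x_0,t_0)$, this and \eqref{taylor} give
\[
\phi(x_0,t_0)\ge P^\xi_h[\phi(t_0-h)](x_0)
=\phi(x_0,t_0)+h\,(L_\xi\phi-\partial_t\phi)(x_0,t_0)+O(h^2).
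\]
Letting $h\to0^+$, we get $\partial_t\phi\ge L_\xi\phi$ at $(x_0,t_0)$. As
$\xi\in\E$ was arbitrary, $\psi$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $\psi:=(\varphi_\#)_*$. By definition, $\varphi_\#$ is a supersolution
exactly when $\psi$ is. If $\varphi$ is admissible, then $\psi$ is a
supersolution by Lemma \ref{lem:super} with $c=\sup\varphi$.

For the converse, note that \eqref{sharp} and the lower semicontinuity of
$\varphi$ give
\begin{equation}\label{sandwich}
\varphi\le\psi\le\varphi_\#,\qquad\text{and so}\qquad
\psi(t)=\varphi(t)\ \text{ a.e., for every }t\ge0 .
\end{equation}
If $\psi$ is a supersolution, it is admissible by Theorem \ref{thm:weighted}, and
then so is $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
Theorem \ref{thm:weighted} shows that $\underline\varphi\in\mathscr W$. If
$\varphi\in\mathscr W$, then $\psi=(\varphi_\#)_*$ is a supersolution with
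$\psi(0)\ge\varphi_0$, by Theorem \ref{thm:char} and \eqref{sandwich}. By Section
\ref{sec:visc}, $\underline\varphi(t)\le\psi(t)=\varphi(t)$ a.e., for every $t$.
Averaging over balls gives $(\underline\varphi)_\#\le\varphi_\#$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}{\rm(c)}]
Let $0\le f\in X$ and $\varphi(t):=H_tf$. Inequality \eqref{star} for $H_t$, with
$u_0=m+(M-m)\mathbf 1_B$ and $v_0=m$, shows that $\int_B\varphi(t)\dd x\ge0$ for
every ball $B$. Hence $\varphi\ge0$. The same inequality with $H_sf$ in place of
$f$ and arbitrary $u_0,v_0$ now says that $\varphi$ is admissible. Moreover
$\varphi_\#=\varphi$, since $\varphi$ is continuous in $x$.

Lemma \ref{lem:super} with $c=\sup f$ thus provides a $BLSC$ supersolution
$\psi\le\varphi$ with $\psi(0)\ge f$. By comparison, $G_tf\le\psi(t)\le H_tf$.
\end{proof}

\end{document}
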